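# A short proof of the tropical Schottky–Igusa theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chua, Kummer and Sturmfels showed that tropicalizing the Schottky–Igusa modular form gives fifteen linear inequalities in the tropical theta constants. They also showed that these inequalities define a locus strictly containing the tropical Jacobians of genus four. Their proof uses an exhaustive computation, four tables of characteristics, Ghouila-Houri's theorem, and a cone from the classification of four-dimensional Delaunay subdivisions. We give a short proof that uses none of these. Its main step is to let one translation act on four cosets. We also reprove their formula for the edge lengths of a graph in every genus.

## 1. The theorem

We use the definitions of [CKS]. Let $Q$ be a positive definite real symmetric $g\times g$ matrix. For $u,v\in\mathbb F_2^g$, the *tropical theta constants* and their signed sums are

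$$
\Theta_u(Q)=-\tfrac14\min\{x^tQx:\ x\in\mathbb Z^g,\ x\equiv u \bmod 2\},
\qquad
\vartheta_v(Q)=\sum_{u\in\mathbb F_2^g}(-1)^{u\cdot v}\,\Theta_u(Q).
$$

**The tropical Schottky locus.** Let $G=(V,E)$ be a connected graph with edge lengths $\ell_e>0$ and genus $g=|E|-|V|+1$. Loops and multiple edges are allowed. Orient the edges. A basis of the lattice $H_1(G,\mathbb Z)\subset\mathbb Z^E$ of integer flows gives an isomorphism

$$
\mathbb Z^g\longrightarrow H_1(G,\mathbb Z),\qquad x\longmapsto (b_e\cdot x)_{e\in E},
$$

with $b_e\in\mathbb Z^g$. The *Riemann matrix* of $G$ in this basis is $\sum_e\ell_e\,b_eb_e^t$. The *tropical Schottky locus* $\mathfrak J_g^{\rm trop}$ is the set of all such matrices.

**The tropical Igusa locus.** Let $g=4$. A *characteristic* is a vector $m=(m',m'')\in\mathbb F_2^4\times\mathbb F_2^4$. It is *even* or *odd* according as $q(m)=m'\cdot m''$ is $0$ or $1$. For a subspace $N\subset\mathbb F_2^8$, put $N'=\{n':n\in N\}$. A choice $(m_1,m_2,m_3,N)$ is *admissible* if:

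1. $\dim N=3$, and all elements of the three cosets $m_i+N$ are even;
2. $m_1+m_2+m_3$ is odd (given condition 1, this says that the triple is azygetic);
3. $\dim N'=3$.

Under conditions 1 and 2, let $P_i$ be the product of the classical theta constants with characteristics in $m_i+N$. The Schottky–Igusa form is $\sum_iP_i^2-2\sum_{i<j}P_iP_j$ [I]. Its tropicalization is

$$
\max_{i,j}\,(\pi_i+\pi_j),\qquad\text{where}\quad \pi_i=\sum_{m\in m_i+N}\Theta_{m'}(Q).
$$

The *tropical Igusa locus* consists of those $Q$ for which, for every admissible choice, at least two terms attain this maximum. Equivalently, $\max(\pi_1,\pi_2,\pi_3)$ is attained by at least two indices.

The main theorem of [CKS] is the following.

> **Theorem A** ([CKS, Theorem 4.9]). A positive definite $4\times4$ matrix $Q$ lies in the tropical Igusa locus if and only if $\vartheta_v(Q)\ge0$ for all nonzero $v\in\mathbb F_2^4$. This locus contains $\mathfrak J_4^{\rm trop}$, and the two are not equal.

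Its companion holds in every genus. The *theta matroid* $M(Q)$ is the binary matroid represented by the nonzero vectors $v\in\mathbb F_2^g$ with $\vartheta_v(Q)\neq0$.

> **Theorem B** ([CKS, Theorem 4.2]). If $Q\in\mathfrak J_g^{\rm trop}$, then $M(Q)$ is the cographic matroid of a graph. When the edge labelled $v$ is given length $2^{3-g}\vartheta_v(Q)$, this graph has Riemann matrix $Q$ in a suitable basis.

The statements printed in [CKS] do not explicitly exclude $v\equiv0\bmod 2$. The exclusion is necessary, since $\vartheta_0(Q)<0$ for every $Q$. The version of Theorem A above is the one proved there and quoted in [M].

## 2. Previous work and what is new

Up to scaling, $\Theta_u$ and $\vartheta_v$ are the vonorms and conorms of Conway and Sloane [CS]. Work since [CKS] has determined which forms satisfy the inequalities $\vartheta_v\ge0$.

- Dutour Sikirić and Kummer [DK] showed for $g\le5$ that these are exactly the matroidal forms. For the nonnegativity on matroidal forms, they refer to the proof in [CKS].
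- Mandelshtam [M] proved this characterization for all $g$, and deduced the converse of Theorem B. She quotes the equivalence in Theorem A from [CKS]. She also showed that dropping condition 3 imposes no further constraint.

The only complete proof of Theorem A that I know is the original one. What is new here is the proof, which compares with it as follows.

| Step | In [CKS] | Here |
|---|---|---|
| Each admissible choice gives an inequality $\vartheta_v\ge0$ | Lemma 4.8, proved by exhaustive computation | One involution on four cosets |
| Every $v\ne0$ occurs | Four cases, each with a table of six characteristics | One formula |
| Jacobians satisfy the inequalities | Total unimodularity and Ghouila-Houri's theorem | A graph with even degrees splits into cycles |
| The inclusion is strict | A cone from the classification in [V], and a verification that is not displayed | One explicit form, and $10>9$ |

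The first two rows are the main contribution. The other ingredients are familiar:

- Cosets of constant parity belong to the classical theory of characteristics [K].
- Formula (3) below is from [CKS].
- Unit flows around cycles are a standard tool for flow lattices and tropical theta characteristics [BHN, Z].
- The example in §3.3 is Voronoi's principal form. Its conorms are known [CS], as is the fact that it is not a Jacobian (see [BMV]).
- The contractions in §4 are the 3-edge-connectivization of [CV].

None of these sources is used as a black box.

## 3. Proof of Theorem A

### 3.1. The inequalities

For an admissible choice, $N'$ is a hyperplane in $\mathbb F_2^4$. So $N'=v^\perp$ for a unique $v\neq0$.

**Lemma 1.** *Exactly two of $m_1',m_2',m_3'$ lie in $v^\perp$.*

*Proof.* Call a coset of $N$ *pure* if $q$ is constant on it. Expanding $q(m+n)$ shows that $m+N$ is pure exactly when

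$$
m'\cdot n''+m''\cdot n'=q(n)\qquad\text{for all }n\in N.
$$

This is a linear system of rank $3$ in $m\in\mathbb F_2^8$, and $m_1,m_2,m_3$ solve it. Hence it has $2^5$ solutions, and there are exactly four pure cosets.

Over $\mathbb F_2$ a sum of three solutions is a solution, so $m_4=m_1+m_2+m_3$ is one. Put $C_i=m_i+N$. The coset $C_4$ is odd, so it differs from the even cosets $C_1,C_2,C_3$. These three are also distinct, since $C_1=C_2$, say, would give $C_4=C_3$. Thus the pure cosets are $C_1,C_2,C_3,C_4$.

Now consider the involution $T(m)=m+(0,v)$. It satisfies

$$
q(Tm)=q(m)+v\cdot m'. \tag{1}
$$

Since $v$ is orthogonal to $N'$, the term $v\cdot m'$ is constant on each coset of $N$. So $T$ permutes the pure cosets. It fixes none of them, because the projection $N\to N'$ is injective and therefore $(0,v)\notin N$. After renumbering $m_1,m_2,m_3$, it acts by

$$
C_1\leftrightarrow C_2,\qquad C_3\leftrightarrow C_4 .
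$$

The first swap preserves parity and the second changes it. By (1), $v\cdot m_1'=v\cdot m_2'=0$ and $v\cdot m_3'=1$. ∎

With this numbering, $m\mapsto m'$ maps each of $C_1,C_2$ bijectively onto $v^\perp$, and maps $C_3$ bijectively onto the complement of $v^\perp$. Hence

$$
\pi_1=\pi_2,\qquad \pi_1-\pi_3=\vartheta_v(Q). \tag{2}
$$

So the maximum is attained at least twice if and only if $\vartheta_v(Q)\ge0$.

Every $v\neq0$ comes from an admissible choice. Pick $u$ with $u\cdot v=1$, and take

$$
N=v^\perp\times\{0\},\qquad m_1=(0,0),\quad m_2=(0,v),\quad m_3=(u,0).
$$

The three cosets consist of the vectors $(h,0)$, $(h,v)$ and $(u+h,0)$ with $h\in v^\perp$, all of which are even. The sum $m_1+m_2+m_3=(u,v)$ is odd, and $N'=v^\perp$. This proves the first assertion of Theorem A.

### 3.2. The inclusion

In this subsection $g$ is arbitrary.

**Lemma 2.** *Let $Q=\sum_e\ell_e\,b_eb_e^t$ be positive definite, with $\ell_e>0$ and $b_e\in\mathbb Z^g$. Suppose that every class in $\mathbb Z^g/2\mathbb Z^g$ contains a vector $x$ with $b_e\cdot x\in\{0,\pm1\}$ for all $e$. Then, for $v\ne0$,*

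$$
\vartheta_v(Q)=2^{g-3}\sum_{e:\ b_e\equiv v \bmod 2}\ell_e. \tag{3}
$$

*Proof.* On a class $u$, the parity of each $b_e\cdot x$ is fixed. The given representative therefore minimizes all terms of $x^tQx=\sum_e\ell_e(b_e\cdot x)^2$ at once. Hence

$$
\Theta_u(Q)=\tfrac18\sum_e\ell_e\big((-1)^{u\cdot b_e}-1\big).
$$

Multiply by $(-1)^{u\cdot v}$ and sum over $u$. Since $\sum_u(-1)^{u\cdot w}$ is $2^g$ for $w\equiv0$ and is $0$ otherwise, we get (3). ∎

The Riemann matrix of a graph satisfies the hypothesis of Lemma 2. Indeed, let $z$ be an integer flow. The edges on which $z$ is odd form a subgraph with all degrees even, which is an edge-disjoint union of cycles. Sending one unit around each of these cycles gives a flow $z_0$ with entries in $\{0,\pm1\}$. Since $(z-z_0)/2$ is an integer flow, $z_0$ represents the class of $z$ modulo $2H_1(G,\mathbb Z)$.

So (3) holds for every graph, and $\vartheta_v(Q)\ge0$ for all $Q\in\mathfrak J_g^{\rm trop}$ and $v\neq0$. For $g=4$, this proves the inclusion.

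### 3.3. The inclusion is strict

Define $Q_0$ by

$$
x^tQ_0x=\sum_{i=1}^4x_i^2+\sum_{1\le i<j\le4}(x_i-x_j)^2 .
$$

Lemma 2 applies, with the representatives $x\in\{0,1\}^4$. The ten linear forms $x_i$ and $x_i-x_j$ are nonzero and distinct modulo $2$. So $\vartheta_v(Q_0)=2$ for ten nonzero vectors $v$, and $\vartheta_v(Q_0)=0$ for the other five. Thus $Q_0$ lies in the tropical Igusa locus.

Now take any metric graph of genus $4$. Deleting a leaf does not change its Riemann matrix. Neither does merging the two edges at a vertex of degree $2$ and adding their lengths. So we may assume that all degrees are at least $3$. Then

$$
2|E|\ge3|V|=3(|E|-3),
$$

so $|E|\le9$. By (3), at most nine nonzero vectors $v$ have $\vartheta_v\neq0$. Hence $Q_0\notin\mathfrak J_4^{\rm trop}$, and Theorem A is proved. ∎

## 4. Proof of Theorem B

Among the metric graphs with Riemann matrix $Q$, choose $G$ with the fewest edges. We show that its vectors $b_e$ are nonzero and distinct modulo $2$. Note that contracting a non-loop edge just deletes that coordinate from every flow, so it leaves the other vectors $b_e$ unchanged.

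A bridge $e$ has $b_e=0$ and could be contracted. So every edge $e$ lies on a cycle, and the unit flow around that cycle shows that $b_e\not\equiv0$.

Suppose that $b_e\equiv b_f$ with $e\neq f$. Then every cycle through $f$ contains $e$. So $f$ is a bridge of $G-e$ but not of $G$, and $\{e,f\}$ is an edge cut. The net flow across a cut is zero, so $b_e=\pm b_f$. Contracting $f$ and adding $\ell_f$ to $\ell_e$ now preserves $Q$, contrary to minimality.

By (3), the map $e\mapsto b_e\bmod2$ is therefore a bijection from $E$ onto the ground set of $M(Q)$, and $\ell_e=2^{3-g}\vartheta_{b_e}(Q)$. The rows of the matrix with columns $b_e\bmod2$ span the reductions of the integer flows. These form the binary cycle space of $G$, so the matrix represents the cographic matroid of $G$. ∎

**Remarks.**

1. The proof in [CKS] assumes only that $G$ has no vertices of degree $2$. That does not exclude bridges or two-edge cuts. Choosing $G$ minimal repairs this small gap.

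2. As in [CKS], the proof exhibits one graph with cographic matroid $M(Q)$. Any other connected graph with the same labelled matroid works equally well. By Whitney's theorem [W], the two graphs are related by splitting at cut vertices, joining components at a vertex, and twisting one side of a two-vertex separation. The first two operations preserve the flow lattice. So does a twist, once the edges on the twisted side are reversed.

## 5. A complement: dropping condition 3

This section is not needed for Theorems A and B. Question 4.10 of [CKS] asks whether choices with $\dim N'\le2$ cut the Igusa locus down to $\mathfrak J_4^{\rm trop}$. Mandelshtam [M] showed that they do not. The involution of Lemma 1 gives this too. I have not seen the details of her proof of that statement, so the two arguments may overlap, and I claim no priority for the following proposition.

**Proposition 3.** *Suppose that $(m_1,m_2,m_3,N)$ satisfies conditions 1 and 2. Put $W=(N')^\perp$ and $K=\{v:(0,v)\in N\}$. After renumbering,*

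$$
\pi_1=\pi_2,\qquad \pi_1-\pi_3=\sum_{v\in W\setminus K}\vartheta_v(Q).
$$

*In particular, the maximum is attained at least twice at every point of the tropical Igusa locus.*

*Proof.* The description of the four pure cosets did not use condition 3. For $v\in K$, equation (1) shows that $v\cdot m'=0$ on every pure coset. In particular, $K\subset W$.

We have $\dim W=4-\dim N'$ and $\dim K=3-\dim N'$, so $W\setminus K$ is a single coset of $K$. The translations by $(0,v)$ with $v\in W\setminus K$ therefore all induce the same fixed-point-free involution of the pure cosets. Number them so that it is $C_1\leftrightarrow C_2$, $C_3\leftrightarrow C_4$.

By (1), every $v\in W$ satisfies $v\cdot m_1'=v\cdot m_2'=0$, and satisfies $v\cdot m_3'=1$ exactly when $v\notin K$. The projection $C_i\to m_i'+N'$ has fibres of size $|K|=|W|/2$. Orthogonality of characters then gives

$$
\sum_{v\in W}(-1)^{v\cdot m_i'}\,\vartheta_v(Q)=|W|\sum_{u\in m_i'+N'}\Theta_u(Q)=2\pi_i .
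$$

Comparing $i=1,2,3$ gives both identities. ∎
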